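\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{An Elementary Proof of Average Case Recovery\\
from Fusion Frame Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal that occupies only a few subspaces of a fusion frame can be
reconstructed from incomplete measurements by mixed $\ell_1/\ell_2$
minimization. The main theorem of Boufounos, Kutyniok and Rauhut says
that, for a Gaussian signal, this method fails with a probability that
is exponentially small in the dimension of the subspaces. We give a
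short, self-contained proof that uses no concentration theorem. The
squared norm of a dual vector is a constant plus a scalar martingale,
whose increments are controlled by the angles between the subspaces
through the Cauchy--Schwarz inequality. Markov's inequality finishes
the argument. The resulting bound is smaller than the original one for
all values of the parameters, and it also covers subspaces of unequal
dimensions.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompressed} Sensing shows that a sparse vector can be
computed from a small number of linear measurements by convex
optimization \cite{CRT,Don}. Many signals, however, are built from a
few subspaces and not from a few vectors. Fusion frames \cite{CKL}
supply the language for such signals.

Boufounos, Kutyniok and Rauhut \cite{BKR} brought the two subjects
together. Besides extending the usual worst case guarantees, they
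analyzed random signals with a fixed support. Their main result
\cite[Theorem~3.7]{BKR} bounds the probability of failed recovery by a
quantity that decays exponentially in the dimension $m$ of the
subspaces.

In this paper we prove that theorem, with all of its constants, by
expanding a square. The rest of this section explains the idea and
fixes notation. Section~\ref{sec:background} collects the necessary
background. Section~\ref{sec:formulation} describes the model, states
the results and compares the argument with earlier ones. The whole
proof is in Sections~\ref{sec:condition} and~\ref{sec:probability}.
We end with some extensions and a brief discussion.

\subsection{Motivation}

Recovery is guaranteed when certain sums $z=\sum_i b_is_i$ of
independent random unit vectors have norm less than one. The $s_i$ lie
on spheres in different subspaces, so $z$ is neither Gaussian nor
rotation invariant. In \cite{BKR} this obstacle is met by passing to a
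Gaussian sum and invoking concentration of measure.

Our observation is that the normalization of the $s_i$ helps, provided
one works with $\norm{z}^2$. The diagonal terms of the square add up
to $\norm{b}^2$ and are not random at all. The remaining terms are
linear in each $s_i$, so the $s_i$ can be integrated out one at a
time. Only one-dimensional projections of a single sphere ever need to
be estimated.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm of a vector and for the
spectral norm of a matrix. The columns of $A\in\RR^{n\times N}$ are
$a_1,\ldots,a_N$, and $A_S$ is the submatrix of those indexed by $S$.
For injective $A_S$ we put $A_S^\dagger=(A_S^TA_S)^{-1}A_S^T$.

\section{Background}
\label{sec:background}

\subsection{Fusion Frames}

A (unit-norm) \emph{fusion frame} for $\RR^M$ is a family
$(\cW_j)_{j=1}^N$ of subspaces that together span $\RR^M$. Let $P_j$
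be the orthogonal projection onto $\cW_j$. Signals are elements of
\[
\cH=\{x=(x_j)_{j=1}^N : x_j\in\cW_j\},
\qquad\text{with norm}\quad \norm{x}_{2,1}=\sum_{j=1}^N\norm{x_j}.
\]
The cosine of the smallest angle between $\cW_i$ and $\cW_\ell$ is
\[
\lambda_{i\ell}=\norm{P_iP_\ell}=\lambda_{\max}(P_iP_\ell)^{1/2}\in[0,1].
\]
In particular, $\norm{P_is}\le\lambda_{i\ell}$ for every unit vector
$s\in\cW_\ell$.

\subsection{Gaussian Vectors}

A random vector $g$ is \emph{standard Gaussian in} $\cW_i$ if its
coordinates in an orthonormal basis of $\cW_i$ are independent
standard normal variables. Then $\EE\norm{g}^2=\dim\cW_i$ and
$\EE e^{\ip{v}{g}}=e^{\norm{P_iv}^2/2}$ for $v\in\RR^M$. By rotation
invariance, the direction $g/\norm{g}$ is uniform on the unit sphere
of $\cW_i$ and independent of $\norm{g}$.

\section{Sparse Recovery of Random Fusion Frame Vectors}
\label{sec:formulation}

\subsection{Measurement Model and Reconstruction}

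A matrix $A=(a_{rj})\in\RR^{n\times N}$ measures $x\in\cH$ through the
$n$ vectors
\[
Ax=\Big(\sum_{j=1}^N a_{rj}x_j\Big)_{r=1}^n .
\]
We say that $x$ is \emph{recovered} if it is the unique solution of
\[
(P_1)\qquad \min_{x'\in\cH}\norm{x'}_{2,1}
\quad\text{subject to}\quad Ax'=Ax .
\]
This is the program of \cite{BKR}, where it is written in terms of
orthonormal bases of the subspaces.

\subsection{Probability of Correct Recovery}

Let all subspaces have dimension $m$, and fix a set
$S\subseteq\{1,\ldots,N\}$ with $k$ elements. The \emph{Gaussian
signal on $S$} has $x_j=0$ for $j\notin S$, while its components
$x_i$, $i\in S$, are independent and standard Gaussian in $\cW_i$.
The hypothesis on the matrix is that, for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:hyp}
A_S\text{ is injective}\qquad\text{and}\qquad
\norm{A_S^\dagger a_j}\le\alpha\quad\text{for all }j\notin S.
\end{equation}
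The subspaces enter through
\[
\theta=1+\max_{i\in S}\sum_{\ell\in S,\ \ell\ne i}\lambda_{i\ell}.
\]
We can now state the theorem to be proved.\footnote{Injectivity of
$A_S$ is implicit in the statement in \cite{BKR} and explicit in the
recovery criterion on which its proof rests. It cannot be dropped by
reading $A_S^\dagger$ as a Moore--Penrose inverse. Take $S=\{1,2\}$,
$\cW_1=\cW_2$, and $a_1=a_2$ orthogonal to all other columns. Then
exchanging $x_1$ and $x_2$ changes neither $Ax$ nor $\norm{x}_{2,1}$.}

\begin{theorem}[Boufounos, Kutyniok and Rauhut]\label{thm:BKR}
Assume \eqref{eq:hyp}. For every $\delta\in(0,1-\alpha^2)$, the
Gaussian signal on $S$ is recovered except with probability at most
\begin{equation}\label{eq:BKR}
(N-k)\exp\left(-\frac{(\sqrt{1-\delta}-\alpha)^2}{2\alpha^2\theta}\,m\right)
+k\exp\left(-\frac{\delta^2}{4}\,m\right).
\end{equation}
Consequently, the failure probability is at most $Ne^{-\gamma m}$,
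where
\[
\gamma=\max_{\delta\in(0,1-\alpha^2)}\min\left\{
\frac{(\sqrt{1-\delta}-\alpha)^2}{2\alpha^2\theta},\
\frac{\delta^2}{4}\right\}.
\]
\end{theorem}

Our argument gives a stronger statement, which has no auxiliary
parameter and no second term.

\begin{theorem}\label{thm:new}
Assume \eqref{eq:hyp}. The Gaussian signal on $S$ is recovered except
with probability at most
\begin{equation}\label{eq:new}
(N-k)\exp\left(-\frac{(1-\alpha^2)^2}{8\alpha^4\theta}\,m\right).
\end{equation}
\end{theorem}

\subsection{Relation with Previous Work}

The only published proof of Theorem~\ref{thm:BKR} that we know is the
original one. Like ours, it starts from the recovery criterion of
Fuchs \cite{Fuchs} and Tropp \cite{Tropp}, in the vector form
introduced by Eldar and Rauhut \cite{ER}. It then replaces the
directions $s_i=x_i/\norm{x_i}$ by the Gaussian vectors $x_i$, at the
price of a $\chi^2$ lower tail bound. Finally, it applies the
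concentration theorem for Lipschitz functions of a Gaussian vector,
which requires an estimate of a mean and an estimate of the norm of a
block Gram matrix. We keep only the recovery criterion.

The replacement step is also delicate. It bounds the probability that
$\norm{\sum_i b_is_i}>1$ and $\min_i\norm{x_i}\ge r$ by the
probability that $\norm{\sum_i b_ix_i}>r$, but the first event is not
contained in the second. For instance, let $e$ be a unit vector common
to four subspaces, and take
$b=(\frac12,\frac12,\frac12,\frac14)$, $x_1=x_2=x_3=re$ and
$x_4=-6re$. The two sums are $\frac54e$ and $0$. The step therefore
needs a further argument. It does not occur in our proof.

For joint sparsity, where all subspaces coincide, Eldar and Rauhut
\cite{ER} work with the $s_i$ directly, using the Khintchine
inequality of K\"onig and Kwapie\'n \cite{KK}. That inequality and the
later tail comparisons \cite{NT,Pin16} concern vectors on one common
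sphere. Azuma-type inequalities for vector-valued martingales
\cite{Pin94,JS} allow different subspaces, but they see only the
lengths of the increments and so give no decay in $m$. Guarantees for
random measurement matrices \cite{ADR,Ayaz} and for random block
supports \cite{BDC} concern other probability models.

Another route to Theorem~\ref{thm:BKR} is to apply the inequality of
Hsu, Kakade and Zhang \cite{HKZ} for quadratic forms in subgaussian
vectors. This needs both of our lemmas and, in addition, their
theorem, which is proved using an auxiliary Gaussian vector, a
singular value decomposition and an estimate for weighted $\chi^2$
sums. Here these steps are replaced by the identity \eqref{eq:square}
and the one-line estimate \eqref{eq:CS}.

The tools we use are classical. Lemma~\ref{lem:condition} is the
criterion just mentioned, and Lemma~\ref{lem:sphere} is the standard
subgaussian bound for the sphere. We include proofs of both. Writing a
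quadratic form as a martingale is an old device, and the iterated
bound on exponential moments is the method of Hoeffding \cite{Hoe} and
Azuma \cite{Azu}. Our contribution is to show that these tools,
applied to the squared norm, already give the full theorem.

\section{Probabilistic Analysis}
\label{sec:analysis}

We number the subspaces so that $S=\{1,\ldots,k\}$. Almost surely
$x_i\neq0$ for all $i\in S$, and we set
\[
s_i=\frac{x_i}{\norm{x_i}}\quad(i\in S),\qquad
b^{(j)}=A_S^\dagger a_j,\quad
z_j=\sum_{i\in S}b^{(j)}_is_i\quad(j\notin S).
\]

\subsection{A Recovery Condition}
\label{sec:condition}

We first reduce recovery to a statement about the vectors $z_j$.

\begin{lemma}\label{lem:condition}
If $A_S$ is injective and $\norm{z_j}<1$ for all $j\notin S$, then $x$
is recovered.
\end{lemma}

\begin{IEEEproof}
Let $h\in\cH\setminus\{0\}$ satisfy $Ah=0$. Applying $A_S^\dagger$
gives $h_i=-\sum_{j\notin S}b^{(j)}_ih_j$ for $i\in S$. In particular,
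$h_j\ne0$ for some $j\notin S$. Since
$\norm{x_i+h_i}\ge\ip{s_i}{x_i+h_i}=\norm{x_i}+\ip{s_i}{h_i}$ for
$i\in S$, we get
\[
\norm{x+h}_{2,1}-\norm{x}_{2,1}
\ge\sum_{i\in S}\ip{s_i}{h_i}+\sum_{j\notin S}\norm{h_j}
=\sum_{j\notin S}\big(\norm{h_j}-\ip{z_j}{h_j}\big)>0 .
\]
\end{IEEEproof}

\subsection{Probability of Sparse Recovery}
\label{sec:probability}

The dimension $m$ enters through the following estimate.

\begin{lemma}\label{lem:sphere}
For $i\in S$ and $v\in\RR^M$ we have
$\EE e^{\ip{v}{s_i}}\le e^{\norm{P_iv}^2/(2m)}$.
\end{lemma}

\begin{IEEEproof}
For each integer $p\ge0$, the independence of $\norm{x_i}$ and $s_i$
and Jensen's inequality give
\[
\EE\ip{v}{x_i}^{2p}=\EE\norm{x_i}^{2p}\;\EE\ip{v}{s_i}^{2p}
\ge m^p\,\EE\ip{v}{s_i}^{2p}.
\]
The odd moments vanish by symmetry. Summing the exponential series, we
obtain
$\EE e^{\ip{v}{s_i}}\le\EE e^{\ip{v}{x_i}/\sqrt m}=e^{\norm{P_iv}^2/(2m)}$.
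\end{IEEEproof}

We now prove both theorems.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:new}]
Fix $j\notin S$ and write $b=b^{(j)}$ and $z=z_j$, so that
$\norm{b}\le\alpha$. Because the $s_i$ are unit vectors,
\begin{equation}\label{eq:square}
\norm{z}^2=\norm{b}^2+2\sum_{i=1}^k b_i\ip{v_i}{s_i},
\qquad\text{where}\quad v_i=\sum_{\ell<i}b_\ell s_\ell .
\end{equation}
By the Cauchy--Schwarz inequality and $\lambda_{i\ell}\le1$,
\begin{equation}\label{eq:CS}
\norm{P_iv_i}^2\le\Big(\sum_{\ell<i}|b_\ell|\,\lambda_{i\ell}\Big)^2
\le\alpha^2\sum_{\ell<i}\lambda_{i\ell}^2\le\alpha^2\theta .
\end{equation}
The vector $v_i$ is determined by $s_1,\ldots,s_{i-1}$, and $s_i$ is
independent of these. For $t>0$, Lemma~\ref{lem:sphere} therefore
gives
\[
\EE\big[e^{2tb_i\ip{v_i}{s_i}}\,\big|\,s_1,\ldots,s_{i-1}\big]
\le e^{2t^2b_i^2\alpha^2\theta/m}.
\]
Use this to integrate out $s_k,s_{k-1},\ldots,s_1$ in turn. With
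Markov's inequality and \eqref{eq:square}, it follows that
\[
\PP(\norm{z}\ge1)\le e^{-t}\,\EE e^{t\norm{z}^2}
\le\exp\left(-t(1-\alpha^2)+\frac{2t^2\alpha^4\theta}{m}\right).
\]
For $t=m(1-\alpha^2)/(4\alpha^4\theta)$ the exponent equals
$-m(1-\alpha^2)^2/(8\alpha^4\theta)$. A union bound over the $N-k$
indices $j\notin S$ and Lemma~\ref{lem:condition} yield
\eqref{eq:new}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:BKR}]
Since $1+\alpha\ge2\alpha$, we have
\[
\frac{1-\alpha^2}{2\alpha}\ge1-\alpha>\sqrt{1-\delta}-\alpha>0 .
\]
Squaring and dividing by $2\alpha^2\theta$ shows that \eqref{eq:new}
is at most the first term of \eqref{eq:BKR}. To obtain
$Ne^{-\gamma m}$, bound both exponentials in \eqref{eq:BKR} by the
larger one and optimize over $\delta$.
\end{IEEEproof}

\subsection{Additional Remarks and Extensions}
\label{sec:extensions}

Nothing in this subsection is needed for the theorems above. We first
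note three improvements that require no change in the proof.

\paragraph{Unequal dimensions}
Lemma~\ref{lem:sphere} uses only $\EE\norm{x_i}^2\ge m$. Both theorems
thus hold for arbitrary subspaces, with $m=\min_{i\in S}\dim\cW_i$.

\paragraph{Arbitrary amplitudes}
The $z_j$ depend only on the directions $s_i$. If these are
independent and uniform, the lengths $\norm{x_i}>0$ may be chosen in
any way.

\paragraph{Nearly orthogonal subspaces}
By \eqref{eq:CS}, we may replace $\theta$ in \eqref{eq:new} with
\[
\tau=\max_{i\in S}\sum_{\ell\in S,\ \ell\ne i}\lambda_{i\ell}^2\le\theta-1 .
\]
The bound then tends to zero as the active subspaces become
orthogonal, even for fixed $m$. If $\tau=0$, then
$\norm{z_j}=\norm{b^{(j)}}<1$ and recovery is almost sure.

\medskip
When the subspaces overlap heavily, $\theta$ can be as large as $k$.
It can be removed altogether by letting the parameter $t$ change from
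one step to the next. This extends the rate that Eldar and Rauhut
found for joint sparsity \cite[Theorem~4.4]{ER} to all fusion frames.
The function $\Phi$ in the proof is the one familiar from the normal
mixture martingale of Robbins and Siegmund \cite{RS}.

\begin{proposition}\label{prop:free}
Assume \eqref{eq:hyp}. The Gaussian signal on $S$ is recovered except
with probability at most
\[
(N-k)\exp\left(-\frac m2\big(\alpha^{-2}-1-\log\alpha^{-2}\big)\right).
\]
\end{proposition}

\begin{IEEEproof}
Let $b$ and $z$ be as before, and put
$\Phi(y,w)=w^{-m/2}\exp\big(m\norm{y}^2/(2w)\big)$ for $y\in\RR^M$ and
$w>0$. For $w>b_i^2$ set $u=b_i^2/w$. Expanding
$\norm{y+b_is_i}^2$, and using Lemma~\ref{lem:sphere} and then
$1+u\le e^u\le1/(1-u)$, we find
\[
\EE\,\Phi(y+b_is_i,w)
\le\Big(\frac{e^u}{w}\Big)^{m/2}\exp\Big(\frac{m(1+u)\norm{y}^2}{2w}\Big)
\le\Phi(y,w-b_i^2).
\]
Choose $w=\alpha^2/(1-\alpha^2)$, so that
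$w-\norm{b}^2\ge w-\alpha^2=\alpha^2w>0$. Integrating out
$s_k,\ldots,s_1$ gives
\[
\EE\,\Phi(z,w)\le\Phi(0,w-\norm{b}^2)\le(\alpha^2w)^{-m/2}.
\]
By Markov's inequality,
$\PP(\norm{z}\ge1)\le\alpha^{-m}e^{-m/(2w)}$, where
$1/w=\alpha^{-2}-1$. A union bound and Lemma~\ref{lem:condition}
complete the proof.
\end{IEEEproof}

\section{Conclusions and Discussion}

The average case guarantee for fusion frames comes down to a scalar
estimate, in which each parameter has a visible role. The hypothesis
on $A$ keeps the diagonal part of $\norm{z_j}^2$ at least
$1-\alpha^2$ below the threshold $1$. The angles between the subspaces
bound the coefficients of the cross terms. The dimension enters
because a coordinate of a random unit vector in $\RR^m$ is subgaussian
with variance proxy $1/m$. The parameter $\delta$ and the second term
of \eqref{eq:BKR} stem from the passage to Gaussian sums, and they
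disappear with it.

\end{document}
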